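\documentclass[prl,aps,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Pup}{\Psi_{\rm up}}

\begin{document}

\title{The tidal potential of neutron star binaries beyond third
post-Newtonian order:\\ exact heavy-star limit and tails at all mass ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective-one-body (EOB) models of neutron star binaries use a tidal
potential known to third post-Newtonian (3PN) relative order, and to first
order in the mass fraction $X_A$ of the deformed star. Resummed models
represent the remainder by a light-ring pole with a chosen exponent
$p\geq4$. We derive the potential and the waveform in the opposite limit
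$X_A\to1$, to all PN orders, for every multipole and any linear stellar
response. We expand the quadrupolar result through 5PN. In this limit the
light-ring exponent is at most $1/2$. For arbitrary mass ratio we obtain the
4PN, 5PN and 6PN tail logarithms and the complete 5.5PN term. These agree
with self-force results at small $X_A$. The two calculations lead to a tidal
potential that is exact at both ends of the mass-ratio range and contains no
adjustable exponent.
\end{abstract}

\maketitle

\paragraph{Introduction.---}
Gravitational waves from the last orbits of a neutron star binary depend on
the Love numbers of the stars, and so on the equation of state of dense
matter~\cite{FH,DN09}. Measuring them requires a description of tides that
remains valid in the strong field. The effective-one-body (EOB)
formalism~\cite{BuD} provides one by adding to its point-mass radial
potential $A^0$ the term~\cite{DN10}
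\be\label{AT}
A^T=-\sum_{\ell\ge2}\kappa_A^{(\ell)}u^{2\ell+2}\hat A^{(\ell+)}(u;X_A)
+(A\leftrightarrow B),\qquad
\kappa_A^{(\ell)}=2k_\ell\frac{M_B}{M_A}\Big(\frac{R_*}{M}\Big)^{2\ell+1}.
\ee
Here $G=c=1$, $M=M_A+M_B$, $X_{A,B}=M_{A,B}/M$ and $u=M/r$, while $k_\ell$
and $R_*$ are the Love number and radius of star $A$. We abbreviate $X=X_A$,
$\nu=X_AX_B$, $\kappa=\kappa_A^{(2)}$ and $\hat A=\hat A^{(2+)}$.
Post-Newtonian (PN) orders are counted from the leading tidal term.

Bernuzzi, Nagar, Dietrich and Damour~\cite{BNDD} obtained agreement with
numerical relativity (NR) up to merger by using
\be\label{resum}
\hat A_{\rm Resum}=1+\frac{3u^2}{1-r_{\rm LR}u}
+\frac{X\tilde A_1(u)}{(1-r_{\rm LR}u)^{7/2}}
+\frac{337}{28}\frac{X^2u^2}{(1-r_{\rm LR}u)^{p}},\qquad p=4,
\ee
where $r_{\rm LR}M$ is a light-ring radius. The terms of order $X^0$ and
$X^1$ come from the test-body limit and from self-force
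theory~\cite{BD14,Dolan}. The last term is an ansatz built on one 2PN
coefficient~\cite{BDF}. Later models kept this structure and varied or
calibrated it~\cite{Akcay,Gamba}, or used dynamical tides
instead~\cite{Steinhoff}. For general masses, the conservative dynamics is
now known to 3PN~\cite{Mandal} and the radiation to 2.5PN~\cite{flux}; see
\cite{Schulze,Jain} for their most recent EOB transcriptions. Beyond 3PN, to
our knowledge, only the terms of order $X^0$ and $X^1$ in $\hat A$ have been
obtained analytically.

We add two results. The first, Eq.~\eqref{main}, is the tidal potential at
$X=1$ to all orders in $u$. It gives the sum of all the terms that the last
term of Eq.~\eqref{resum} stands for. The second, Eq.~\eqref{tail}, is the
tail part of $\hat A$ through 6PN for every $X$. Together they lead to a
replacement for Eq.~\eqref{resum} in which $p$ does not appear.

The closest earlier work on the limit $X\to1$ is that of
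Refs.~\cite{Feng,Miao}. There the field of a particle orbiting a star is
compared with that around a black hole, numerically for the radiative modes
and analytically for the static $(2,0)$ mode. We use the same subtraction.
Defining the stellar response from the exterior solution follows
\cite{CDS} (see also \cite{Saketh,Gao}). The Regge-Wheeler functions that we
need are well known~\cite{PS,MST}, and the same mode amplitudes govern
horizon absorption~\cite{horizon}. What is new is the tidal potential and
waveform that follow from them.

\paragraph{The EOB description of circular orbits.---}
We consider nonspinning stars on circular orbits. The total energy is $E=Me$
with $e^2=1+2\nu(\hat E-1)$. Here $\hat E^2$ is the extremum over $u$ of
$A(u)(1+j^2u^2)$, with $A=A^0+A^T$ and $j=J/(\nu M^2)$. Setting
$\tilde A=A+uA'/2$ and $x=(M\Omega)^{2/3}$, where $\Omega$ is the orbital
frequency, one has
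\be\label{circ}
\hat E=A/\sqrt{\tilde A},\qquad x^3=-u^3A'/(2e^2).
\ee
Because $\hat E$ is stationary in $u$, a small change $\delta E$ at fixed
$J$ is equivalent to
\be\label{dA}
\delta A=2e\sqrt{\tilde A}\;\delta E/(\nu M).
\ee
Both calculations below use this relation.

\paragraph{The heavy-star limit.---}
Let $X_B\to0$. Body $B$ then follows a circular geodesic in the
Schwarzschild exterior of $A$, with $M\Omega=u^{3/2}$ and
$\Gamma\equiv dt/d\tau=(1-3u)^{-1/2}$. Its field is a linear perturbation
whose $(\ell,m)$ mode has frequency $\omega=m\Omega$. Define
\be
f=1-2u,\quad w=\omega^2r^2,\quad D=r\partial_r,\quad
L=\tfrac12\ell(\ell+1),\quad \lambda=L-1,\quad\sigma=\lambda L,
\ee
and $c_+=L+\ell+1$, $c_-=L-\ell$, so that $c_+c_-=\sigma$. Vacuum modes with
$\ell\ge2$ are generated by solutions of the Regge-Wheeler equation
\be\label{RW}
(D+\ell)(D-\ell-1)\Psi=2u(D-3)(D+1)\Psi-w\Psi/f .
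\ee
For even parity in Regge-Wheeler gauge, $h_{tt}=fH_0Y_{\ell m}$ and
$h_{\theta\theta}=r^2KY_{\ell m}$. The Zerilli function $Z$ and the metric
functions are~\cite{Chandra,HE}
\begin{gather}
\sigma Z=\Big(\sigma+\frac{9u^2f}{\lambda+3u}\Big)\Psi+3ufD\Psi,\nonumber\\
rK=fDZ+\Big(L-\frac{3uf}{\lambda+3u}\Big)Z,\qquad
fH_0=(\lambda+3u)\Big(\frac{LZ}{r}-K\Big)+fDK .
\end{gather}
Eliminating $Z$ and using Eq.~\eqref{RW} gives
\begin{align}
\sigma rK&=[L(\sigma+3uf)-3uw]\Psi+L(\lambda+3u)fD\Psi,\nonumber\\
\sigma rfH_0&=(L-3u)[\sigma f-w(\lambda+3u)]\Psi+[\sigma(1-3u)-3uw]fD\Psi .
\end{align}
The particle couples to $h_{kk}=h_{\mu\nu}k^\mu k^\nu$, where
$k=\partial_t+\Omega\partial_\varphi$. On the orbit $w=m^2u$ and
$h_{kk}=\cS[\Psi]Y_{\ell m}$ with $\cS=fH_0+uK$. Writing $n=L-m^2$,
\be\label{S}
\sigma r\,\cS[\Psi]=[\sigma f(L-3u)+nu(\sigma+3uf)]\Psi
+(\sigma f+3nu^2)fD\Psi .
\ee
The conserved Wronskian of two Zerilli functions is
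\be\label{W}
W[\Psi_1,\Psi_2]=(1+9M^2\omega^2/\sigma^2)\,
f\,(\Psi_2\partial_r\Psi_1-\Psi_1\partial_r\Psi_2).
\ee

Choose two real solutions $\Psi_g$ and $\Psi_d$, analytic in $\omega^2$,
with $W[\Psi_g,\Psi_d]=2\ell+1$. At $\omega=0$ they are to reduce to the
polynomial solution $r^{\ell+1}+\dots$ and the decaying solution
$r^{-\ell}+\dots$. The solution selected by the stellar interior and the
outgoing solution can be written as
\be
\Psi_*=\Psi_g+\cR(\omega)\Psi_d,\qquad \Pup=\Psi_d+\cT(\omega)\Psi_g .
\ee
All information about the star is in the response $\cR$, which is real in
the absence of dissipation. The two static solutions have
$H_0\simeq c_+r^\ell$ and $H_0\simeq c_-r^{-\ell-1}$. The standard
definition of the Love number~\cite{DN09} therefore gives
$\cR(0)=2k_\ell R_*^{2\ell+1}c_+/c_-$. An outgoing wave is not proportional
to a real solution, so ${\rm Im}\,\cT\ne0$ for $\omega\neq0$, while
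$\cT(0)=0$. Hence $1-\cR\cT$ never vanishes. Define
\be\label{defs}
\hat\cR=\frac{\cR(\omega)/\cR(0)}{1-\cR\cT},\qquad
\cH_{\ell m}=\frac{r^{\ell+1}}{c_-}\cS[\Pup],\qquad
\cG_{\ell m}=\frac{r^{-\ell}}{c_+}\cS[\Psi_g],\qquad
q_{\ell m}=\frac{4\pi|Y_{\ell m}(\frac\pi2,0)|^2}{2\ell+1}.
\ee
Relative to a body with $\cR=0$, whose wave modes are $h^0_{\ell m}$, the
tidal potential and the waveform are then exactly
\be\label{main}
\hat A^{(\ell+)}(u;1)=\frac1{\sqrt{1-3u}}\sum_{m=-\ell}^{\ell}q_{\ell m}\,
{\rm Re}\big[\hat\cR(m\Omega)\,\cH_{\ell m}^2\big],
\ee
\be\label{wave}
\frac{h_{\ell m}}{h^0_{\ell m}}=1+\frac{\kappa_A^{(\ell)}}{X_B}\,
u^{2\ell+1}\,\hat\cR(m\Omega)\,\frac{\cH_{\ell m}}{\cG_{\ell m}} .
\ee

To derive these formulas, let $\Psi^<$ and $\Psi^>$ describe the field
inside and outside the orbit. For every solution $\chi$ of Eq.~\eqref{RW},
\be\label{jump}
W[\chi,\Psi^>-\Psi^<]=(2\ell+1)\,s\,\cS[\chi],\qquad
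s=\frac{8\pi M_B\Gamma\,\bar Y_{\ell m}(\frac\pi2,0)}{(2\ell+1)\sigma}.
\ee
This is the usual pair of junction conditions~\cite{HE}, written as Green's
identity for the linearized Einstein operator. Indeed, apply that identity,
on a shell containing the orbit, to the sourced field and to the image under
$(t,\varphi)\to(-t,-\varphi)$ of the vacuum field generated by $\chi$. The
volume term is proportional to $M_B\Gamma\bar Y_{\ell m}\cS[\chi]$. Each
surface term is a conserved antisymmetric form on the two-dimensional space
of solutions, and so is a multiple of $W$. The multiple can be evaluated in
the wave zone, where $Z/r$ is the transverse-traceless amplitude, so it is
independent of $M$ and $\omega$. The Newtonian solution
$h_{tt}=2M_B/|{\bf x}-{\bf x}_B|$ fixes its value.

The boundary conditions are $\Psi^<\propto\Psi_*$ and $\Psi^>\propto\Pup$.
Since $W[\Psi_*,\Pup]=(2\ell+1)(1-\cR\cT)$, taking $\chi=\Pup$ and
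$\chi=\Psi_*$ in Eq.~\eqref{jump} yields
\be
\Psi^<=\frac{s\,\cS[\Pup]}{1-\cR\cT}\Psi_*,\qquad
\Psi^>=\frac{s\,\cS[\Psi_*]}{1-\cR\cT}\Pup .
\ee
Now $\Psi_*/(1-\cR\cT)=\Psi_g+\cR(0)\hat\cR\,\Pup$. On both sides of the
orbit, the field therefore differs from that for $\cR=0$ by
\be
\delta\Psi=s\,\cR(0)\hat\cR\,\cS[\Pup]\,\Pup .
\ee
Dividing by the reference wave $s\,\cS[\Psi_g]\Pup$ gives Eq.~\eqref{wave}.
The difference $\delta\Psi$ is smooth at the particle and needs no
regularization. The exterior modes with $\ell=0,1$ do not depend on the
stellar structure. Each multipole $\ell\geq2$ contributes
\be
\delta h_{kk}=2\Gamma\kappa_A^{(\ell)}u^{2\ell+2}
\sum_mq_{\ell m}\hat\cR\,\cH_{\ell m}^2 .
\ee
The terms $\pm m$ are complex conjugates, so the time-symmetric field gives
the same sum. At order $M_B^2$ the reduced action is
$\frac14\int T^{\mu\nu}h_{\mu\nu}\sqrt{-g}\,d^4x$. The change in energy at
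fixed $J$ is minus the change in the Lagrangian,
$\delta E=-M_B\Gamma\,\delta h_{kk}/4$. Equation~\eqref{dA} gives
$\delta A=-\delta h_{kk}/2$, as for point masses~\cite{BBL}, and
Eq.~\eqref{main} follows.

The argument carries over to odd parity, where
$h_{t\varphi}\propto f(D+1)\Psi$. One drops the first factor in
Eq.~\eqref{W}, sets $\cH_{\ell m}=r^\ell f(D+1)\Pup/(1-\ell)$, and uses
weights proportional to $|\partial_\theta Y_{\ell m}|^2$ with unit sum.

The adiabatic factor is the part linear in a frequency-independent response,
obtained by setting $\hat\cR=1$. For $\ell=2$ we denote it by $\hat A_H(u)$.
A black hole also has $\cR(0)=0$. It differs from our reference body by
terms in $A$ that do not involve $k_\ell$ and start at order $\nu u^9$.

\paragraph{The quadrupole through 5PN.---}
For $\ell=2$ the weights are $q_{20}=1/4$ and $q_{2,\pm2}=3/8$, and
Eq.~\eqref{S} becomes
\be\label{H2}
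\cH_{2m}=r^2\big\{[3f(1-u)+nu(1+\tfrac12uf)]\Pup
+(f+\tfrac12nu^2)fD\Pup\big\},\qquad n=3-m^2 .
\ee
We count $u$ and $w$ as 1PN each, and choose $\Psi_{g,d}$ without negative
powers of $M$. Let $\zeta=-2i\omega r$ and
$\Pi(\zeta)=1+6/\zeta+12/\zeta^2$. Substitution in Eq.~\eqref{RW} shows
that, to first order in $M$, the outgoing solution is
\be\label{PM}
\Pup\propto e^{i\omega r_*}\Big\{\Pi(\zeta)+2iM\omega\Big[\Pi(-\zeta)
e^\zeta E_1(\zeta)-\frac1\zeta+\frac{10}{\zeta^2}-\frac{20}{\zeta^3}\Big]\Big\},
\ee
where $r_*$ is the tortoise coordinate and $E_1$ the exponential integral.
Since $\Psi_d$ is even in $\omega$, the normalization is such that the
$r^{-2}$ term has no correction of order $M\omega$. Expanding at small
$\zeta$, for $\omega>0$, gives ${\rm Im}\,r^2\Pup=w^{5/2}/45$ at leading
order. The part of ${\rm Re}\,r^2\Pup$ linear in $M$ is
\be\label{linM}
u\Big[\frac53+\frac76w+\frac7{24}w^2
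+\Big(\frac{203}{1200}-\frac4{45}\cL\Big)w^3+\dots\Big],\qquad
\cL=\gamma_E+\ln(2\omega r).
\ee
By dimensional analysis, higher orders in $M$ change $\cT$ by
$O(M^2\omega^7)$, up to logarithms, which is a 5.5PN effect. Through 5PN we
can thus write
\be\label{ansatz}
{\rm Re}\,r^2\Pup=(1+\beta u^2w\Lambda)\sum_{j+k\le5}c_{jk}u^jw^k
-\frac4{45}uw^3\Big(1-\frac w{14}\Big)\cL,\qquad \Lambda=\ln\frac r{r_0}.
\ee
With $d=2k-j-2$, Eq.~\eqref{RW} is equivalent to
\be\label{rec}
(d+2)(d-3)c_{jk}=2(d^2-4)c_{j-1,k}-\sum_{i=0}^j2^{j-i}c_{i,k-1}
-\beta(2d-1)c_{j-2,k-1}+4\beta d\,c_{j-3,k-1}+t_{jk}.
\ee
The only nonzero $t_{jk}$ are $t_{13}=4/9$, $t_{23}=-32/45$ and
$t_{14}=-2/35$. They come from derivatives of $\cL$.

Apart from $c_{00}=1$, the recursion leaves two coefficients free. At
$(j,k)=(2,1)$ it requires $\beta=214/105$, and we absorb $c_{21}$ into the
length $r_0$. At $(1,3)$ it holds identically, and Eq.~\eqref{linM} supplies
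$c_{13}$. The solution is given in Table~\ref{tab}. To this order, $r_0$ is
the only trace of the choice of $\Psi_{g,d}$.

\begin{table}[t]
\caption{The coefficients $c_{jk}$ in Eq.~\eqref{ansatz}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{c|cccccc}
 & $j=0$ & 1 & 2 & 3 & 4 & 5\\ \hline
$k=0$ & $1$ & $5/3$ & $20/7$ & $5$ & $80/9$ & $16$\\
1 & $1/6$ & $7/6$ & $0$ & $-8209/1890$ & $-182831/15435$ & \\
2 & $1/24$ & $7/24$ & $1573/1890$ & $331/1512$ & & \\
3 & $-1/144$ & $203/1200$ & $86/135$ & & & \\
4 & $1/3456$ & $-2243/156800$ & & & & \\
5 & $-1/172800$ & & & & &
\end{tabular}
\end{ruledtabular}
\end{table}

We insert Eq.~\eqref{ansatz} in Eq.~\eqref{H2} and set $w=m^2u$ after
differentiating. From now on $\cL=\gamma_E+\ln(4\sqrt u)$. The result is
\begin{align}
\cH_{20}&=1+2u+\frac{51}{14}u^2+\frac{46}7u^3+\frac{250}{21}u^4
+\frac{152}7u^5+\dots,\nonumber\\
{\rm Re}\,\cH_{22}&=\Big(1+\frac{856}{105}\Lambda u^3\Big)
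\Big(1+\frac{209}{42}u^2-\frac{4667}{315}u^3+\frac{24449}{525}u^4
-\frac{25221442}{231525}u^5\Big)
-\frac{512}{15}\cL u^4\Big(1-\frac{85}{21}u\Big)+\dots,\label{H22}
\end{align}
with ${\rm Im}\,\cH_{22}=\frac{64}{15}u^{5/2}+\dots$. The square of this
imaginary part enters ${\rm Re}\,\cH_{22}^2$ at 5PN. Equation~\eqref{main}
now gives
\begin{align}\label{AH}
\hat A_H={}&1+\frac52u+\frac{849}{56}u^2+\frac{2867}{240}u^3
+\frac{22990787}{156800}u^4+\frac{406963541}{19756800}u^5\nonumber\\
&+\frac{428}{35}\Lambda u^3\Big(1+\frac32u+\frac{2239}{168}u^2\Big)
-\frac{256}5\cL u^4\Big(1-\frac{107}{42}u\Big)+O(u^{11/2}).
\end{align}

The scale $r_0$ is not a fitting parameter. A given star has
$\cR(\omega)/\cR(0)=1+b\,M^2\omega^2+\dots$, with $b$ fixed by its interior.
By Eq.~\eqref{main}, including $b$ replaces $\frac{428}{35}\Lambda$ with
$\frac{428}{35}\Lambda+3b$. This combination cannot depend on the basis of
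solutions, so $db/d\ln r_0=428/105$. Once the 3PN term is specified, the 4PN
and 5PN terms contain no further convention.

\paragraph{The quadrupolar waveform.---}
The growing solution of Eq.~\eqref{RW}, normalized by Eq.~\eqref{W}, is
\be
\frac{\Psi_g}{r^3}=1-\frac w{14}-\frac{13uw}{21}+\frac{w^2}{504}
+\frac{uw^2}{27}-\frac{w^3}{33264}
+\Big(\frac{104827}{44100}-\beta\Lambda\Big)u^2w+\dots,
\ee
which gives
$\cG_{22}=1-\frac{85}{21}u+\frac{34}{27}u^2
+(\frac{2320592}{121275}-\frac{856}{105}\Lambda)u^3+\dots$.
The reference wave $s\,\cS[\Psi_g]\Pup$, divided by its Newtonian value, has
the form $\hat h^0_{22}={\cal N}\,\Gamma\cG_{22}$, where ${\cal N}$ depends
on the orbit only through $M\omega=2u^{3/2}$. We fix ${\cal N}$ from the
known test-mass mode~\cite{DIN},
$\hat h_{22}^0=f\Gamma\,T_{22}e^{i\delta_{22}}\rho_{22}^2$. Here
$T_{22}e^{i\delta_{22}}$ is the standard tail and phase factor, and
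\be
\rho_{22}^2=1-\frac{43}{21}u-\frac{536}{189}u^2
+\Big(\frac{21428357}{727650}-\frac{856}{105}\cL\Big)u^3+\dots
\ee
has no $u^{9/2}$ term. The tidal part of Eq.~\eqref{wave} is therefore
\be\label{h22}
\hat h_{22}^T=\frac\kappa{X_B}u^5\,\hat\cR\,T_{22}e^{i\delta_{22}}
\Big\{1+\Big[\frac{1119}{70}-\frac{856}{105}(\cL-\Lambda)\Big]u^3
+O(u^6)\Big\}\,\Gamma\,\cH_{22}.
\ee
Equation~\eqref{PM} gives
${\rm Im}\,\cT=\omega^5(1+2\pi M\omega+\dots)/45$, so that
${\rm Im}\,\cH_{22}=\frac{64}{15}u^{5/2}(1+4\pi u^{3/2})\cG_{22}
+O(u^{11/2})$. With Eq.~\eqref{H22}, this makes $\hat h^T_{22}$ explicit
through 5PN. Error terms are understood up to logarithms.

\paragraph{Tails at arbitrary mass ratio.---}
We use two established results on the nonlocal-in-time
action~\cite{DJS,BFLS,BDG}. On a circular orbit at fixed $J$, the logarithmic
part of the tail term and the leading tail-of-tail term change the energy by
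\be\label{nonlocal}
\delta E_{\rm tail}=2EF\ln(\Omega r),\qquad
\delta E_{\rm tail^2}=\frac{214\pi}{105}M^2\Omega F,
\ee
where $F$ is the instantaneous multipolar energy flux. The second expression
is the only conservative term of half-integer order below 6.5PN. Both depend
only on the multipole moments of the whole system, so they apply to deformed
bodies.

To 2PN, and to first order in $\kappa$, the flux without its hereditary terms
is~\cite{Blanchet,flux}
$F=\frac{32}5\nu^2x^5[\hat F+\kappa x^5\Phi/X_B]$. With $\Delta=2X-1$,
\begin{align}
\hat F={}&1-\Big(\frac{1247}{336}+\frac{35}{12}\nu\Big)x
+\Big(-\frac{44711}{9072}+\frac{9271}{504}\nu+\frac{65}{18}\nu^2\Big)x^2,
\nonumber\\
X\Phi={}&X(6-4X)-\Big(\frac{44}{21}X+\frac{1217}{168}\nu+\frac{155}6\nu^2
+\frac{23}{24}\Delta\nu\Big)x\nonumber\\
&+\Big[\frac{167}{27}X-\frac{649853}{18144}\nu+\frac{15923}{336}\nu^2
+\frac{965}{12}\nu^3
+\Delta\Big(\frac{74783}{2016}\nu-\frac{2779}{144}\nu^2\Big)\Big]x^2 .
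\end{align}
Up to nonlogarithmic terms, $2\ln(\Omega r)=\ln u$. Equation~\eqref{dA} then
turns $\delta E_{\rm tail}$ into
\be\label{Alog}
\delta A=\frac{64}5\nu Nx^5\Big[\hat F+\frac\kappa{X_B}x^5\Phi\Big]\ln u,
\qquad N=e^2\sqrt{\tilde A}.
\ee

Tides enter Eq.~\eqref{Alog} through $\Phi$, and also through $x(u)$ and
$N(u)$. For the latter we use Eq.~\eqref{circ} with the 2PN
potential~\cite{BDF}
\be\label{A2PN}
A=1-2u+2\nu u^3-\kappa u^6(1+\alpha_1u+\alpha_2u^2),\qquad
\alpha_1=\frac52X,\quad\alpha_2=3+\frac X8+\frac{337}{28}X^2 .
\ee
This gives $x=x_0(1+\kappa u^5\xi)$ and $N=N_0(1+\kappa u^5\eta)$, where
\begin{align}
x_0&=u+\tfrac13\nu u^2+(-\tfrac54\nu+\tfrac29\nu^2)u^3,\qquad
N_0=1-(\tfrac32+\nu)u+(-\tfrac98+\tfrac94\nu)u^2,\nonumber\\
\xi&=1+(\tfrac76\alpha_1-\tfrac23\nu)u
+(\tfrac43\alpha_2+\tfrac23\nu-\tfrac56\nu\alpha_1-\tfrac23\nu^2)u^2,\nonumber\\
\eta&=(2\nu-2)u
+(-6-\tfrac94\alpha_1+7\nu+\tfrac52\nu\alpha_1+2\nu^2)u^2 .
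\end{align}
The part of Eq.~\eqref{Alog} linear in $\kappa$ is
$\frac{64}5\kappa X\cB\,u^{10}\ln u$, with
\be
\cB=N_0\frac{x_0^5}{u^5}\Big\{X_B\big[\hat F\eta+(5\hat F+x_0\hat F')\xi\big]
+\frac{x_0^5}{u^5}\Phi\Big\},
\ee
where $\hat F$ and $\Phi$ are evaluated at $x_0$. In the same way
$\delta E_{\rm tail^2}$ gives
$\delta A=\frac{13696}{525}\pi\nu x^{13/2}[1+\kappa x^5(6-4X)/X_B]$. Its
tidal part is $\frac{13696}{525}\pi\kappa X(\frac{13}2X_B+6-4X)u^{23/2}$.
Dividing both contributions by $-\kappa u^6$, we obtain
\be\label{tail}
\hat A_{\rm tail}=-\frac{64}5X\big(\cB_0+\cB_1u+\cB_2u^2\big)u^4\ln u
-\frac{6848}{525}\pi X(25-21X)\,u^{11/2},
\ee
where
\begin{align}
\cB_0&=11-9X,\nonumber\\
\cB_1&=-\frac{8257}{168}+\frac{4937}{168}X+\frac{140}3X^2-32X^3,\nonumber\\
\cB_2&=-\frac{21775}{504}+\frac{918229}{6048}X-\frac{430715}{2016}X^2
+\frac{4663}{42}X^3+\frac{127}3X^4-\frac{165}4X^5 .
\end{align}
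The 5.5PN term is complete. At $X=1$ it adds
$-\frac{27392}{525}\pi u^{11/2}$ to Eq.~\eqref{AH}. The logarithms in
Eq.~\eqref{tail} are those of $\Omega r$, and do not include the
short-distance logarithms of $r/r_0$.

\paragraph{Comparison with PN and self-force results.---}
The formulas pass the following tests.

(i) Equation~\eqref{AH} was derived without PN input. It reproduces
$\alpha_1=5/2$ and $\alpha_2=849/56$, the values of Eq.~\eqref{A2PN} at
$X=1$. The running $db/d\ln r_0=428/105$ is that of the post-adiabatic Love
number in effective field theory~\cite{Mandal,Schulze}.

(ii) For $\ell=3$, Eq.~\eqref{RW} gives
$r^3\Pup=1+3u+\frac1{10}w+7u^2+\frac56uw+\frac1{120}w^2+\dots$. Hence
$\hat A^{(3+)}=1+\frac{11}2u+\frac{211}8u^2+\dots$. The odd-parity formula
gives $\hat A^{(2-)}=1+\frac{23}6u+\dots$. Both agree with \cite{BDF} at
$X=1$.

(iii) The tail logarithm in $\cH_{22}$ is
$-\frac{512}{15}\cL u^4\cG_{22}$. Equation~\eqref{main} therefore requires
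$\cB=2\Gamma\cH_{22}\cG_{22}=2-\frac{107}{21}u+\frac{5351}{756}u^2$ at $X=1$.
The three polynomials above take exactly these values.

(iv) At small $X$ we can use the self-force correction $\delta_{e^2}$ to the
invariant ${\cal J}={\rm Tr}\,(R_{\alpha\mu\beta\nu}k^\mu k^\nu)^2$ on the
worldline of $A$. Its $\ln u$ and half-integer terms~\cite{BD14}, and those
of $a=\partial_\nu A^0|_{\nu=0}$, are
\begin{align}
\delta_{e^2}&=\Big(-\frac{2304}5+\frac{103168}{35}u
-\frac{99752}{189}u^2\Big)u^{10}\ln u-\frac{164352}{175}\pi u^{23/2},\nonumber\\
a&=\Big(\frac{64}5-\frac{7004}{105}u-\frac{2522}{405}u^2\Big)u^5\ln u
+\frac{13696}{525}\pi u^{13/2}.
\end{align}
The tidal action and Eq.~\eqref{dA} give
$\hat A=e\sqrt{\tilde A}\,M^4{\cal J}/(6X_B^2u^6z^3)$, where $z$ is the
redshift of $A$. At zeroth order $M^4{\cal J}=6x^6(1-3x+3x^2)$ and
$z=\sqrt{1-3x}$. The relevant first-order changes are
$\delta\ln x=-Xa'/6$ and $\delta\ln z=Xa/(1-3u)$~\cite{BBL}. With
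$\hat A_0=1+3u^2/(1-3u)$, the corresponding terms of
$\partial_X\hat A|_{X=0}$ are
\begin{multline}
\frac{\delta_{e^2}}{6u^6(1-3u)}+\hat A_0\Big[\frac{ua'-10a}{4(1-3u)}
-\Big(1+\frac u4+\frac74u^2\Big)a'\Big]\\
=\Big(-\frac{704}5+\frac{66056}{105}u+\frac{34840}{63}u^2\Big)u^4\ln u
-\frac{6848}{21}\pi u^{11/2}+\dots
\end{multline}
All four coefficients equal those of Eq.~\eqref{tail}, which used no
self-force input.

\paragraph{Strong-field behavior and a new potential.---}
The point $r=3M$ is a regular point of Eq.~\eqref{RW}, and the coefficients
in Eq.~\eqref{S} are polynomials. Each $\cH_{\ell m}$ is therefore finite
there, and
\be
\hat A_H=O\big((1-3u)^{-1/2}\big)\qquad\text{as } u\to1/3 .
\ee
In the same limit Eq.~\eqref{resum} has $r_{\rm LR}=3$ and grows as
$(1-3u)^{-p}$. No choice $p\geq4$ gives the correct heavy-star limit. This
does not contradict the bound $p\ge4$ of \cite{BD14}, which concerns the
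Taylor coefficient of $X^2$. It shows that the series in $X$ cannot be cut
off at that term.

The discrepancy is already large at $u=1/6$. There the series~\eqref{AH},
including its 5.5PN term, sums to about $1.98+0.09\ln(6M/r_0)$.
Equation~\eqref{resum} at $X=1$, with the fit for $\tilde A_1$ from
\cite{Akcay}, gives about $5.8$.

Three functions are now known in the strong field: $\hat A_0$, the self-force
term $\hat A_1=\tilde A_1/(1-3u)^{7/2}$, and $\hat A_H$. For a function
$g(X)$, let ${\cal I}[g]=(1-X^2)g(0)+X(1-X)g'(0)+X^2g(1)$ be its quadratic
interpolant. Let $\alpha_3(X)$ be the known 3PN
coefficient~\cite{Mandal,Schulze}, with its renormalization scale matched to
$r_0$ at $X=1$. We propose
\be\label{new}
\hat A_{\rm new}=(1-X^2)\hat A_0+\nu\hat A_1+X^2\hat A_H
+(1-{\cal I})\big[\alpha_3u^3+\hat A_{\rm tail}\big].
\ee
The last term is divisible by $X^2(1-X)$. Equation~\eqref{new} is thus exact
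in $u$ at $X=0$, at first order in $X$, and at $X=1$. For every $X$ it
contains the full 3PN potential and all the terms of Eq.~\eqref{tail}. The
first three terms alone already give the exact 1PN and 2PN coefficients, the
4PN tail logarithm and the 5.5PN term, since these are at most quadratic in
$X$. In particular, $337/28=849/56-3-1/8$ is now an output.

\paragraph{Conclusions.---}
We have obtained the tidal EOB potential and waveform to all PN orders when
the deformed star carries most of the mass, and the tail terms of the
potential through 6PN for all masses. These results fix information that
Eq.~\eqref{resum} had to guess, and they remove its free exponent.

Two things remain undone. First, for $0<X<1$ the local terms from 4PN on are
constrained by Eq.~\eqref{AH} but not determined, so Eq.~\eqref{new} is an
interpolation there. Second, we have made no comparison with NR, and we do
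not claim a smaller dephasing at merger. The exact adiabatic limit is much
less attractive than Eq.~\eqref{resum}. This suggests, but does not prove,
that the $p=4$ term has been standing in for the frequency dependence of the
stellar response, for which $b$ is of order $10^2$~\cite{Schulze}.
Equation~\eqref{new} should therefore be tested together with a dynamical
response, which Eqs.~\eqref{main} and~\eqref{wave} include exactly in the
heavy-star limit.

\end{document}
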